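\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\machs}{\mathcal{M}}
\newcommand{\cls}{\mathcal{K}}
\newcommand{\blks}{\mathcal{B}}

\begin{document}

\title{A Constant-Factor Approximation for Related Machines\\ with Sequence-Dependent Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study makespan minimization when the setup before a job depends on the job processed before it.
Setup times are distances in a metric space, and each machine has its own speed and its own initial state.

For this problem, we give a deterministic polynomial-time algorithm with a constant approximation factor.
To our knowledge, only $O(\log n)$ was previously achievable.
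In routing terms, this is a constant-factor approximation for min-max TSP and capacitated vehicle routing with several depots and non-uniform speeds, a case left open by G{\o}rtz, Molinaro, Nagarajan and Ravi.
The algorithm is combinatorial, and we show that the configuration LP has gap $\Omega(\log n/\log\log n)$.
We also delimit the result: unrelated machines have approximability $\Theta(\log n)$, and asymmetric setups admit no constant factor unless P$=$NP.
\end{abstract}

\section{Introduction}

We consider $n$ jobs that are to be scheduled on $m$ parallel machines so as to minimize the makespan.
Every job requires its machine to be in a certain state, such as a tool configuration, a temperature or a location, and changing the state takes time.
A setup therefore depends on both the preceding and the following job.
The machines differ in their speeds and in the states in which earlier work has left them.

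Jansen, Maack and M\"acker \cite{JMM} analyze non-identical machines in the case where a setup depends only on the class of the next job.
They motivate this by the sequence-dependent problem, for which they point to many heuristics but no performance guarantees.
For the latter problem, constant factors are known if the machines agree in their speeds \cite{Even} or in their initial states \cite{GMNR}.
Our goal is to dispense with both assumptions.

\subsection{Model \& Notation}\label{sec:model}

We are given a finite set of states with distances $d(a,b)\in\mathbb{Q}_{\geq0}$ that satisfy $d(a,a)=0$ and the triangle inequality.
Unless stated otherwise, they are symmetric.
Each job $j\in\jobs$ has a state $a_j$ and a size $p_j\geq0$.
Each machine $i\in\machs$ has an initial state $r_i$ and a speed $v_i>0$.
A schedule partitions the jobs into one sequence per machine.
If machine $i$ receives $j_1,\dots,j_q$, its \emph{work} is
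\[
d(r_i,a_{j_1})+\sum_{k=2}^{q}d(a_{j_{k-1}},a_{j_k})+\sum_{k=1}^{q}p_{j_k},
\]
and its \emph{load} is its work divided by $v_i$.
The makespan is the maximum load.
This is the case of \emph{uniformly related} machines.
On \emph{unrelated} machines, all speeds are $1$, but each machine has its own metric $d_i$ and its own sizes $p_{ij}$.

The class model of \cite{JMM} is a special case up to a factor of $2$.
Given setup times $s_k$, add an initial state $0$ with $s_0=0$, and let $d(k,k')=(s_k+s_{k'})/2$ for $k\neq k'$.
This counts every setup of a machine in full, except for the last one, of which it counts half.

\subsubsection{Further Notions}

We use the dual approximation framework of Hochbaum and Shmoys \cite{HS}.
Given $T>0$, we either compute a schedule with makespan at most $\alpha T$ or conclude that the optimum exceeds $T$.
The optimum lies between $T_0=\max_j\min_i(d(r_i,a_j)+p_j)/v_i$ and $2nT_0$, since each job can be served by a separate round trip of its best machine.
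If $T_0=0$, this schedule is optimal.
Otherwise, trying the values $(1+\varepsilon)^kT_0$ gives the approximation factor $(1+\varepsilon)\alpha$.

For a graph $G$ on points of a metric space, $|G|$ is the total length of its edges.
Unions of graphs keep parallel edges.
If $G$ is connected, a closed walk of length $2|G|$ visits all its points.

\subsection{Related Work}

\emph{Class Setup Times.}
There is an efficient approximation scheme for identical machines \cite{JKMR}.
The results of \cite{JMM} are a PTAS for uniformly related machines and an asymptotically tight logarithmic factor for unrelated machines.
Deppert and Jansen \cite{DJ} name sequence-dependent setups among their directions for further work, and Allahverdi \cite{All} surveys the applied literature.
With such setups, a single machine already encodes the metric path TSP, so there is no PTAS unless P$=$NP.

\emph{Equal Speeds.}
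Our problem can be read as min-max vehicle routing, with the initial states as depots.
For one depot, Frederickson, Hecht and Kim \cite{FHK} obtain a $5/2$-approximation for closed tours by splitting a single tour.
Even et al.\ \cite{Even} obtain a constant factor for several depots by cutting a forest into pieces and matching the pieces to depots; see also \cite{AHL}.

\emph{Non-uniform Speeds.}
The closest earlier work is by G{\o}rtz, Molinaro, Nagarajan and Ravi \cite{GMNR}.
They give constant factors for min-max TSP and for capacitated routing with one depot, using a spanning tree that is built according to the distance from that depot.
They leave the case of several depots open.
Applying an algorithm for equal speeds to that case loses the ratio of the extreme speeds, and greedy covering with an orienteering algorithm \cite{Blum,CK} loses $O(\log n)$.
We know of no better guarantee.

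\emph{Asymmetric Distances.}
The asymmetric TSP has a constant-factor approximation due to Svensson, Tarnawski and V\'egh \cite{STV}, and Vygen \cite{Vyg} achieves a factor below $15$.
Christalla and Traub \cite{CT} obtain a constant factor for several depots when the objective is the total length.

\subsection{Our Results}

In Section~\ref{sec:uniform}, we prove our main result: a constant-factor approximation for uniformly related machines with arbitrary initial states (Theorem~\ref{thm:main}).
It extends to capacitated routing (Corollary~\ref{cor:cvrp}).
The proof has two main ideas.
The first is to search for a set of machines that can process \emph{all} jobs that any of them could receive in an optimal schedule, since such a set can be removed at no loss.
The second is to rewire a spanning tree, one speed at a time, until it behaves like an instance with nested class setups.
Our constant is large, and we have not tried to optimize it.

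Section~\ref{sec:beyond} complements the main result by three simple arguments.
Known tools give a tight factor of $\Theta(\log n)$ for unrelated machines.
Without symmetry, the problem is inapproximable even with two speeds.
Finally, asymmetric setups do admit a constant factor if all machines share an idle state to which they can return for free.

\section{Uniformly Related Machines}\label{sec:uniform}

We first explain why we do not round the usual linear programs.
The \emph{configuration LP} for makespan $T$ asks each machine for a probability distribution over the job sets it can process in time $T$, such that every job is covered with total probability at least $1$.

\begin{lemma}
The configuration LP has integrality gap $\Omega(\log n/\log\log n)$, even for tree metrics.
\end{lemma}
\begin{proof}
Take a complete $h$-ary tree of depth $h$ whose edges from depth $k$ to depth $k+1$ have length $e_k=(4h)^{h-k}$.
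Its $n=h^h$ leaves are jobs of size $0$.
Each inner node of depth $k$ holds a machine of speed $2e_k$.
The subtree of one of its children has total length at most $e_k/3$, so this machine can process all its leaves in time $1$.
If every machine picks a child uniformly at random, every job is covered with total probability $1$.

In time less than $h/2$, a machine can reach neither the parent nor all the children of its node.
Start at the root and always descend to a child that the machine of the current node does not reach.
This leads to an unprocessed job.
\end{proof}

\subsection{Constant-Factor Approximation}

After simplifying the instance, the algorithm repeats the following steps until no job is left:
\begin{enumerate}
\item Find a set $M$ of machines and a short tree that spans all jobs within their reach.
\item Turn the tree into a nested family of classes and blocks.
\item Find a set $W\subseteq M$ that can fractionally pay for all its classes and blocks.
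\item Schedule all jobs within reach of $W$ on $W$, and remove these jobs and machines.
\end{enumerate}

The second step is the main one.
Suppose that a slow machine processes a few jobs in the middle of a long path.
This saves nothing for a fast machine that has to traverse the path anyway.
The slow machine is useful only if it removes a pendant part of the tree.
Our classes are such pendant parts, and their lengths can be shared among machines of different speeds.
The rest of the tree has to be paid for anew by every speed that touches it.
We keep these payments small by rewiring: if a machine touches the tree in many places, we connect these places to each other, which creates many new pendant parts.

\paragraph{Simplification Steps.}
We attach each job $j$ to its state by a new edge of length $p_j/2$ and identify $j$ with the new endpoint.
The resulting metric is again called $d$.
The work of machine $i$ on $j_1,\dots,j_q$ is at least the length of the path $r_i,j_1,\dots,j_q$ and at most the length of the closed walk $r_i,j_1,\dots,j_q,r_i$.

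The \emph{budget} $\ell_i$ of machine $i$ is the smallest integer power of $32$ that is at least $Tv_i$.
We write $\ell(M)=\sum_{i\in M}\ell_i$.
A pair $(X,N)$ with $X\subseteq\jobs$ and $N\subseteq\machs$ is \emph{feasible} if $X$ can be covered by paths, one for each $i\in N$, such that the path of $i$ starts at $r_i$ and has length at most $\ell_i$.
If there is a schedule with makespan $T$, then $(\jobs,\machs)$ is feasible.

For a given pair, the \emph{reach} of machine $i\in N$ is
\[
J_i=\{j\in X : d(r_i,j)\leq\ell_i\}.
\]
A nonempty set $W\subseteq N$ is \emph{self-sufficient} if $\bigcup_{i\in W}J_i$ can be covered by closed walks, one for each $i\in W$, such that the walk of $i$ contains $r_i$ and has length at most $1364\,\ell_i$.

\begin{lemma}\label{lem:loop}
Suppose that, for every feasible pair with $X\neq\emptyset$, a self-sufficient set and its walks can be found in polynomial time.
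Then there is a dual approximation algorithm with factor $32\cdot1364$.
\end{lemma}
\begin{proof}
Start with $(\jobs,\machs)$.
Find a self-sufficient set $W$, schedule $\bigcup_{i\in W}J_i$ along its walks, and remove these jobs and the machines of $W$.
The paths of $W$ in a feasible solution contain only removed jobs, so the remaining pair is feasible.
We repeat this at most $m$ times, and each machine is used only once.
Its work is at most $1364\,\ell_i\leq32\cdot1364\,Tv_i$.
If some search fails, the optimum exceeds $T$.
\end{proof}

From now on, we fix a feasible pair $(X,N)$ with $X\neq\emptyset$.

\paragraph{A Short Tree.}
For $\tau>0$, a \emph{$\tau$-component} is a connected component of the graph on $X$ that joins jobs at distance at most $2\tau$.
For a $\tau$-component $Y$, let
\[
M(Y,\tau)=\{i\in N:\ell_i\leq\tau,\ J_i\cap Y\neq\emptyset\}.
\]
Since $J_i$ has diameter at most $2\ell_i$, we have $J_i\subseteq Y$ for all $i\in M(Y,\tau)$.

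\begin{lemma}\label{lem:tree}
In polynomial time, we can find a set $Y\subseteq X$, a tree $F$ on $Y$ and a nonempty set $M\subseteq N$ such that $\emptyset\neq J_i\subseteq Y$ for all $i\in M$, and
\[
|F|\leq4\,\ell(M),\qquad |F|\leq12\,m\min_{i\in M}\ell_i .
\]
\end{lemma}
\begin{proof}
Fix paths that witness feasibility and that partition $X$.
Call a $\tau$-component \emph{closed} if all its jobs lie on paths of machines with budget at most $\tau$.
When $\tau$ is the largest budget, all components are closed.
If a $\tau$-component is closed and $\tau'$ is the largest budget not exceeding $\tau$, then the $\tau'$-components inside it are closed too.
Hence there is a smallest value $\sigma$ with a closed $\sigma$-component $Y$, and $\sigma$ is a budget.
Let $M_0=M(Y,\sigma)$, and let $F$ be a minimum spanning tree of $Y$.

For $0<\tau<\sigma$, let $k(\tau)$ be the number of $\tau$-components inside $Y$.
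Exactly $k(\tau)-1$ edges of $F$ are longer than $2\tau$, and no edge is longer than $2\sigma$.
None of these components is closed, so each meets the path of a machine $i\in M_0$ with $\ell_i>\tau$.
If $q_i(\tau)$ edges of this path are longer than $2\tau$, the path meets at most $1+q_i(\tau)$ components.
Therefore,
\[
|F|\leq2\int_0^{\sigma}k(\tau)\,d\tau
\leq\sum_{i\in M_0}2\int_0^{\ell_i}\bigl(1+q_i(\tau)\bigr)\,d\tau
\leq3\,\ell(M_0).
\]

The algorithm tries all budgets $\sigma$ and all $\sigma$-components until it finds one with $M_0\neq\emptyset$ and $|F|\leq3\,\ell(M_0)$.
It obtains $M$ from $M_0$ by dropping the machines with budget below $\ell(M_0)/(4m)$.
Then $\ell(M)\geq\frac34\ell(M_0)$, and both bounds follow.
\end{proof}

\paragraph{Classes and Blocks.}
Let $b_1<\dots<b_L$ be the budgets occurring in $M$, so that $b_{t+1}\geq32\,b_t$.
A machine of $M$ with budget $b_t$ has \emph{level} $t$, and $m_t\geq1$ is the number of such machines.

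We maintain a rooted tree of \emph{nodes}.
Each node has a \emph{body}, which is a connected graph in the metric space, and a \emph{bag}, which is a possibly empty set of jobs.
The length of a set of nodes is the total length of their bodies.
We also create \emph{classes}.
A class $K$ is a nonempty set of jobs together with a connected graph, its \emph{connector}, whose length is denoted by $s_K$.
The following invariants hold throughout:
\begin{itemize}
\item[(I1)] The body of every node other than the root meets the body of its parent.
\item[(I2)] The bags partition $Y$, and every class lies within one bag.
\item[(I3)] If $j$ is in the bag of node $u$, then the union of the body of $u$ and the connectors of the classes containing $j$ is connected and contains $j$.
\end{itemize}
The construction has one round for each level.
At the start of round $t$, every body has length at most $b_t/2$.

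Initially, we subdivide $F$ into edges of length at most $b_1/2$.
By Lemma~\ref{lem:tree}, this needs $O(m)$ new points, to which we extend $d$ by shortest paths.
We root $F$ arbitrarily and make every point a node.
Its body is the point together with the edge to its parent, if there is one.
Its bag contains the point if it is a job, and is empty otherwise.
There are no classes yet.
Round $t$ consists of three steps, in which we write $b=b_t$.

\begin{enumerate}
\item \emph{Pruning.}
Consider the subtrees that consist of a node other than the root and all its descendants.
Delete every maximal such subtree of length less than $b$.
The union of its bags, if nonempty, becomes a class of level $t$, whose connector is the union of its bodies.
The jobs of this class join the bag of the parent of the subtree.

\item \emph{Merging.}
Partition the remaining tree into \emph{chains}, that is, maximal downward paths in which every node but the last has exactly one child.
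Cut each chain into segments from the top, ending a segment as soon as its length reaches $10b$.
Contract each segment into one node by uniting its bodies and its bags.
A node is \emph{marked} if its bag meets the reach of a machine of level $t$.
We record the bag $B$ of each marked node as a \emph{block} of level $t$, together with the current body $G_B$ of this node.

\item \emph{Rewiring.}
Order the nodes so that parents precede their children.
Assign each marked node to one machine of level $t$ whose reach meets its bag.
The first node assigned to a machine is its \emph{leader}.
A marked node $u$ is \emph{moved} if it is not the first segment of its chain and neither $u$ nor its parent is a leader.
All moves take place simultaneously.
A moved node $u$ becomes a child of the leader of its machine, and a shortest edge between their two bodies is added to the body of $u$.
\end{enumerate}

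After rewiring, parents still precede their children, so the nodes still form a rooted tree.
Pruning preserves (I3) because a new connector contains the deleted bodies and meets the body of the parent.
The other steps only enlarge bodies and unite bags.
Hence (I1)--(I3) are maintained.

A job lies in at most one class of each level, and classes of level $t$ have $s_K<b_t$.
Thus, for every job $j$ and every level $t$,
\begin{equation}\label{eq:depth}
\sum_{K\ni j,\ K\text{ of level at most }t}s_K\leq b_1+\dots+b_t\leq\tfrac32\,b_t .
\end{equation}
By (I3), during round $t$ every job is therefore within distance $\frac32b$ of the body of its node.
The bags of a moved node and of its leader contain jobs from the same reach.
So the added edge has length at most $\frac32b+2b+\frac32b=5b$.
Bodies have length at most $10.5\,b$ after merging, and at most $15.5\,b\leq b_{t+1}/2$ after rewiring, as the next round requires.

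Classes and blocks of different levels are regarded as different objects even if they consist of the same jobs.
A machine $i$ is \emph{adjacent} to a block $B$ if they have the same level and $J_i\cap B\neq\emptyset$.
For a block $B$ of level $t$, let $\ell_B=b_t$, and let $\cls(B)$ be the set of classes of level at most $t$ that are contained in $B$.
For $R\subseteq B$, we define
\[
s_B(R)=\sum_{K\in\cls(B),\ K\cap R\neq\emptyset}s_K .
\]
This is the setup time of $R$ in a model with nested classes.

\begin{lemma}\label{lem:structure}
The classes and blocks have the following properties.
\begin{enumerate}
\item Any two of them are disjoint, or the one created earlier is contained in the other.
Blocks of the same level are disjoint.
\item The reach of each machine in $M$ is covered by the blocks adjacent to it.
\item If $i$ is adjacent to $B$ and $R\subseteq B$, then a closed walk of length at most $26\,\ell_i+2s_B(R)$ visits $r_i$ and $R$.
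\end{enumerate}
\end{lemma}
\begin{proof}
Each class or block is a union of bags when it is created, and it stays within one bag afterwards.
Sets created in the same step are disjoint.
This gives the first property.
The second follows from (I2) and the definition of marked nodes.

For the third, take $G_B$, the connectors of the classes in $\cls(B)$ that meet $R$, and a shortest edge from $r_i$ to $G_B$.
By (I3), this graph is connected and contains $R$.
By \eqref{eq:depth} and adjacency, the last edge has length at most $2.5\,\ell_i$.
Since $|G_B|\leq10.5\,\ell_i$, the graph has length at most $13\,\ell_i+s_B(R)$.
\end{proof}

The next lemma is the purpose of the rewiring.
Its bound does not depend on the number of levels.

\begin{lemma}\label{lem:total}
Summing over all classes $K$ and all blocks $B$, we have
\[
\sum_K s_K+\sum_B\ell_B<44\,\ell(M).
\]
\end{lemma}
\begin{proof}
Let $P_t$ be the length deleted by pruning in round $t$, let $P_{L+1}$ be the length left after round $L$, and let $P=\sum_{t=1}^{L+1}P_t$.
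Let $n_t$ be the number of nodes moved in round $t$.

Consider the former parent of a node moved in round $t$.
It is not the last segment of its chain, so it has length at least $10b_t$ and had no other child.
It is not a leader, so it receives no new child.
It is therefore childless after the round, and in particular it is not the root.
If $t<L$, its length is at most $b_{t+1}/2$, and so it is deleted in round $t+1$.
Different moved nodes have different former parents.
Hence
\begin{equation}\label{eq:gain}
P_{t+1}\geq10\,b_tn_t\qquad\text{for }1\leq t\leq L.
\end{equation}
Length is only created by rewiring.
It follows that
$P\leq|F|+\sum_t5b_tn_t\leq|F|+P/2$, and thus
\[
\sum_Ks_K\leq P\leq2|F|\leq8\,\ell(M).
\]

It remains to count the blocks.
Let $k_t$ be the number of childless nodes directly after pruning in round $t$.
Unless it is the root, such a node had a subtree of length at least $b_t$, of which at most $b_t/2$ was its own body.
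So $k_t\leq1+2P_t/b_t$.
Every chain ends in a childless node or in a node with at least two children, and so there are at most $2k_t-1\leq1+4P_t/b_t$ chains.

A marked node that is not moved is the first segment of a chain, a leader, or the only child of a leader.
The number of blocks of level $t$ is therefore at most
\[
n_t+(1+4P_t/b_t)+2m_t\leq n_t+4P_t/b_t+3m_t .
\]
Multiplying by $b_t$, summing over $t$ and using \eqref{eq:gain} gives
\[
\sum_B\ell_B\leq P/10+4P+3\,\ell(M)\leq35.8\,\ell(M).
\]
Together with the bound on the classes, this proves the lemma.
\end{proof}

\paragraph{Fractional Assignment.}
We regard each block $B$ as an item of size $\ell_B$ and each class $K$ as an item of size $s_K$.
A machine is adjacent to a class $K$ if it is adjacent to a block $B$ with $K\in\cls(B)$.
Thus a block is adjacent to machines of only one level, whereas a class may be adjacent to machines of many levels.

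The following is the usual alternating-path argument, as in the decomposition of Dulmage and Mendelsohn \cite{DM}.

\begin{lemma}\label{lem:flow}
In polynomial time, we can find a nonempty set $W\subseteq M$ and a fractional assignment with the following properties.
Every item adjacent to a machine of $W$ is completely assigned to adjacent machines of $W$, and each $i\in W$ receives a total size of at most $44\,\ell_i$.
\end{lemma}
\begin{proof}
Connect a source to each item by an arc whose capacity is the size of the item.
Connect each item to its adjacent machines by arcs of infinite capacity, and each machine $i\in M$ to a sink by an arc of capacity $44\,\ell_i$.
Compute a maximum flow, and let $W$ be the set of machines that can reach the sink in the residual network.
By Lemma~\ref{lem:total}, some machine is unsaturated, so $W\neq\emptyset$.

An item adjacent to $W$ can also reach the sink.
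Since the flow is maximum, this item is completely assigned.
Every machine that receives a part of it has a residual arc to it, and hence belongs to $W$.
\end{proof}

\paragraph{Constructing the Walks.}
Let $\blks$ be the set of blocks adjacent to $W$.
For $B\in\blks$, let $z_B$ be the total size of the classes in $\cls(B)$ that is assigned to machines of the level of $B$.
These machines are adjacent to $B$, because blocks of one level are disjoint.
They also receive the item $B$ itself.
We give the block
\[
n_B=1+\lfloor z_B/\ell_B\rfloor
\]
\emph{visits}, so that $n_B\ell_B>z_B$.

Divide the amounts received by each machine $i$ by $\ell_i$.
This gives a fractional assignment of $1+z_B/\ell_B\geq n_B$ units of each block to adjacent machines of $W$, with at most $44$ units per machine.
By integrality of flows, we can assign every visit to an adjacent machine of $W$ so that each machine makes at most $44$ visits.

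By Lemma~\ref{lem:structure}, we can order $Y$ so that every class is an interval.
A class is \emph{finished} once all its jobs have been scheduled.
We handle the blocks of $\blks$ by increasing level, and the visits of a block one after the other.
A visit to $B$ schedules the remaining jobs of $B$ in the chosen order.
It stops as soon as it has newly finished classes of $\cls(B)$ with total size at least $\ell_B$, or when no job of $B$ is left.

\begin{lemma}\label{lem:walks}
The set $W$ is self-sufficient, and its walks can be computed in polynomial time.
\end{lemma}
\begin{proof}
We first bound the lengths.
Let $R\neq\emptyset$ be the set scheduled by a visit of machine $i$ to $B$, and let $j$ be its last job.
Classes are intervals.
So a class of $\cls(B)$ that meets $R$ either contains $j$ or was finished by this visit before $j$ was scheduled.
The classes of the first kind have total size at most $1.5\,\ell_i$ by \eqref{eq:depth}.
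Those of the second kind have total size less than $\ell_i$ by the stopping rule.
By Lemma~\ref{lem:structure}, the visit needs a closed walk of length at most $31\,\ell_i$.
All visits of machine $i$ together need at most $44\cdot31\,\ell_i=1364\,\ell_i$.

We now show that all jobs of the blocks in $\blks$ are scheduled.
For $B\in\blks$ of level $t$, let $A_B$ be the total size of the classes in $\cls(B)$ that is assigned to machines of level at most $t$.
We prove the following by induction on $t$:
\begin{quote}
After $B$ has been handled, the finished classes in $\cls(B)$ have total size at least $A_B$.
If a job of $B$ is left, the inequality is strict.
\end{quote}
If no job is left, all classes in $\cls(B)$ are finished, and the claim is clear.
Otherwise, consider the blocks of $\blks$ that have level below $t$ and lie in $B$.
Let $B_1,\dots,B_q$ be those that meet no such block of a higher level.
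They are pairwise disjoint.
Suppose that a part of a class $K\in\cls(B)$ is assigned to a machine of level $t'<t$.
Then $K\in\cls(B')$ for a block $B'\in\blks$ of level $t'$.
This block lies in some $B_k$ of level at least $t'$, so the part is counted in $A_{B_k}$.
Hence $A_B\leq\sum_kA_{B_k}+z_B$.
By induction, classes of $\cls(B)$ with total size at least $\sum_kA_{B_k}$ are finished before $B$ is handled.
Since no visit to $B$ runs out of jobs, these visits finish an additional size of at least $n_B\ell_B>z_B$.
This proves the claim.

Finally, let $B\in\blks$ meet no block of $\blks$ of a higher level.
Then no machine of $W$ of a higher level is adjacent to a class in $\cls(B)$.
So $A_B$ is the entire size of $\cls(B)$.
The inequality of the claim cannot be strict, and thus all jobs of $B$ are scheduled.
Every block of $\blks$ lies in such a block.
By Lemma~\ref{lem:structure}, the walks therefore cover $\bigcup_{i\in W}J_i$.
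\end{proof}

All steps take polynomial time.
Since $32\cdot1364=43648$, Lemmas~\ref{lem:loop} and~\ref{lem:walks} with $\varepsilon=1/200$ give our main result.

\begin{theorem}\label{thm:main}
Makespan minimization on uniformly related machines with metric sequence-dependent setup times and arbitrary initial states has a deterministic polynomial-time algorithm with a constant approximation factor, at most $44000$.
\end{theorem}

Our walks are closed, so the theorem also holds if every machine has to return to its initial state.
For jobs of size $0$, this is min-max TSP with several depots and non-uniform speeds.

\subsection{Vehicles with Capacities}

In capacitated routing, the machines are vehicles of a common capacity $Q$ that start and end at their depots $r_i$.
Each customer $j$ has a demand $q_j\leq Q$ that must be delivered in one visit.
A vehicle may reload at any depot, and the objective is the makespan.
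As in \cite{GMNR}, we reduce this to the problem without capacities, using tour partitioning \cite{HR}.

\begin{corollary}\label{cor:cvrp}
Capacitated vehicle routing with several depots and non-uniform speeds has a constant-factor approximation.
\end{corollary}
\begin{proof}
Let $D_j$ be the distance from $j$ to its nearest depot, and set $p_j=2q_jD_j/Q$.
A trip between depots that serves a set $S$ has length at least $2\max_{j\in S}D_j\geq\sum_{j\in S}p_j$.
So every route gives a job sequence whose work is at most twice the length of the route.

Conversely, take a job sequence and lay out its demands as consecutive intervals on a line.
Mark the jobs whose intervals meet $\theta+Q\mathbb{Z}$, where $\theta\in[0,Q)$ is uniformly random.
Follow the sequence, make a round trip to the nearest depot before and after serving each marked job, and finally return to $r_i$.
This respects the capacity.
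The round trips have expected length $\sum_j4D_jq_j/Q=2\sum_jp_j$, and we can try all of the $O(n)$ relevant values of $\theta$.
The best route has length at most twice the work of the sequence.
We thus lose a factor of $4$ compared to Theorem~\ref{thm:main}.
\end{proof}

\section{Unrelated Machines and Asymmetric Setups}\label{sec:beyond}

Theorem~\ref{thm:main} assumes that the machines are related and that the setups are symmetric.
In this section, we see that neither assumption can be dropped.

\subsection{Approximation Algorithm for Unrelated Machines}

The upper bound combines two known tools.
The first is greedy covering with one set per group \cite{CK}.
The second is the algorithm of Blum et al.\ \cite{Blum} for rooted orienteering.
Given a metric, a root and a bound $T$, it finds a path of length at most $T$ from the root that visits at least a quarter of the largest possible number of points.

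As before, we move the job sizes into the metric of each machine.
In one round, the machines take turns, and each applies this algorithm to the jobs that are still uncovered.
Let $U$ and $U'$ be the uncovered jobs before and after the round.
If machine $i$ processes $O_i$ in a schedule with makespan $T$, it covers at least $|O_i\cap U'|/4$ new jobs.
Hence $|U|-|U'|\geq|U'|/4$, and $O(\log n)$ rounds suffice.
Including the return to the initial state, a round adds at most $2T$ to each load.

In the other direction, the class model on unrelated machines has no $o(\log n)$-approximation unless NP$\,\subseteq\,$RP \cite{JMM}.
This carries over by the embedding in Section~\ref{sec:model}.

\begin{theorem}
Unrelated machines with metric sequence-dependent setup times admit an $O(\log n)$-approximation, and no $o(\log n)$-approximation unless NP$\,\subseteq\,$RP.
\end{theorem}

\subsection{Hardness of Approximation}

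We return to uniformly related machines and keep the triangle inequality, but no longer require symmetry.
A machine can then be forced to make a choice that it cannot undo.

\begin{theorem}
For every $\rho\geq1$, it is NP-hard to approximate the problem with asymmetric setups within a factor of $\rho$, even with two different speeds.
\end{theorem}
\begin{proof}
Take a formula with three literals per clause.
Each of its $n$ literal occurrences is a job of size $0$ with its own state.
Each variable $x$ has one machine of speed $n$ in a state $r_x$.
Each clause $C$ has two machines of speed $1/(2\rho)$ in a state $r_C$.

There are arcs of length $1$ from $r_x$ to all occurrences of $x$ and $\neg x$, and between any two occurrences of the same literal.
There are arcs of length $0$ from $r_C$ to the three occurrences in $C$.
All other arcs have length $2\rho n$, and $d$ is the shortest-path distance.

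If the formula is satisfiable, each variable machine processes the occurrences of its true literal.
The clause machines take the remaining jobs, at most one each, and the makespan is at most $1$.
Conversely, consider a schedule with makespan at most $\rho$.
A clause machine processes at most one job, which belongs to its clause.
A variable machine processes occurrences of only one of its two literals.
Every clause has an occurrence on a variable machine, so these literals give a satisfying assignment.
\end{proof}

\subsection{A Special Case with a Constant Approximation}

Suppose that all machines start in the same \emph{idle state} $r$ and that $d(a,r)=0$ for all states $a$.
This holds in the class model, where leaving a class is free.
Otherwise, $d$ may be any asymmetric metric.
We add $p_j$ to the length of every arc entering job $j$.
The work of a machine is then the length of its closed walk through $r$.

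Let $\ell_i=Tv_i$, sort the machines so that $\ell_1\geq\dots\geq\ell_m$, and let $S_k=\ell_1+\dots+\ell_k$.
The \emph{index} of job $j$ is the largest $k$ with $\ell_k\geq d(r,j)$.
If there is none, we reject $T$.
We group the indices according to $\lfloor\log_2S_k\rfloor$.

Consider a group $\{a,\dots,b\}$.
In a schedule with makespan $T$, the jobs with these indices are processed by the first $b$ machines.
So there is a closed walk through them and $r$ of length at most $S_b<2S_a$.
With an $\alpha$-approximation for the asymmetric TSP, we find one of length at most $2\alpha S_a$, or we reject $T$.

The machines $i\leq a$ with $S_i>S_a/2$ have total budget at least $S_a/2$.
We cut the walk into consecutive parts and give each such machine a part of length at most $4\alpha\ell_i$.
Reaching the first job of this part from $r$ costs at most $\ell_a\leq\ell_i$.
Machine $i$ is used only by groups with $S_i\leq S_a<2S_i$, and there are at most two of these.
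Its work is therefore at most $(8\alpha+2)\ell_i$.
Using $\alpha<15$ \cite{Vyg}, we obtain the following.

\begin{theorem}
Uniformly related machines with asymmetric setups and a common idle state admit a $122$-approximation.
\end{theorem}

\end{document}
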